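\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp orders of density approximations]{Sharp Convergence Orders of Density Approximations for the Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the density of the accelerated exponential Euler scheme converges to that of the stochastic heat equation with additive space-time white noise. If the drift has a bounded and H\"older continuous derivative, the order is $1$, with no logarithmic loss, in the uniform norm and in total variation. If the drift is only $\alpha$-H\"older continuous with $0\le\alpha<1$, the order is $(3+\alpha)/4$. In particular it is $3/4$ for every bounded measurable drift. Examples show that none of these orders can be improved in the uniform norm.
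\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We study the law at a fixed point of the solution to
\begin{equation}\label{SHE}
\partial_tu(t,x)=\partial_{xx}u(t,x)+b(u(t,x))+\sigma\dot W(t,x),\qquad (t,x)\in(0,T]\times[0,1].
\end{equation}
Here $\dot W$ is space-time white noise, $\sigma\ne0$, the boundary condition is the homogeneous Neumann one, and the initial value $u_0\in E:=\mathcal C([0,1])$ is deterministic. For regular $b$, the density $q_{T,x}$ of $u(T,x)$ is known to be smooth and positive and to satisfy Gaussian bounds \cite{BP,MN,NQ}.

Let $\delta=T/N$ and $\kappa(t)=\delta[t/\delta]$. The accelerated exponential Euler scheme of Jentzen and Kloeden \cite{JK} is the solution, with the same data, of
\begin{equation}\label{AEE}
\partial_tu^\delta(t,x)=\partial_{xx}u^\delta(t,x)+b(u^\delta(\kappa(t),x))+\sigma\dot W(t,x).
\end{equation}
Write $q^\delta_{T,x}$ for the density of $u^\delta(T,x)$. Chen, Cui, Hong and Sheng \cite{CCHS} proved that $\|q^\delta_{T,x}-q_{T,x}\|_{L^\infty}\le C\delta^{1/2}$ if $b$ is infinitely differentiable with bounded derivatives and $\delta$ is small. They reached order $1-\epsilon$ for affine $b$. Br\'ehier \cite{Br} obtained order $1/2$ in total variation for the law of the whole field at time $T$, again for regular drifts.

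The best strong estimate is due to Djurdjevac, Gerencs\'er and Kremp \cite{DGK}. On the torus, they proved order $1-\epsilon$ when $b,b',b''$ are bounded and $u_0$ is $1/2$-H\"older continuous; see \cite{AGK,DGK2} for later developments. For smooth $b$, interpolation can be expected to turn this into order $1-\epsilon$ for densities, so we regard $1-\epsilon$ as the benchmark in that case. Much less is known for irregular drifts. Finite differences have strong temporal order almost $1/4$ for bounded measurable $b$ \cite{BDG}, and it is noted in \cite{DGK} that the same method gives order $1/2-\epsilon$ for the quadrature error behind \eqref{AEE}. Distributional drifts are treated in \cite{GHR}. We know of no density estimate for \eqref{AEE} with an irregular drift.

Our results are stated for the following classes. For $\alpha\in[0,1]$, let $\cB^\alpha_K$ consist of the Borel functions $b$ with
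\[
|b(0)|\le K,\qquad |b(z)-b(z')|\le K\big(|z-z'|^\alpha+|z-z'|\big)\quad(z\neq z').
\]
Thus the sum of a bounded measurable function and a Lipschitz function lies in some $\cB^0_K$. For $\alpha\in(1,2]$, let $\cB^\alpha_K$ consist of the differentiable functions with $|b(0)|\le K$, $|b'|\le K$ and $|b'(z)-b'(z')|\le K|z-z'|^{\alpha-1}$. Put
\[
\varrho_\alpha(\delta)=\begin{cases}\delta^{(3+\alpha)/4},&0\le\alpha<1,\\ \delta(1+\log N),&\alpha=1,\\ \delta,&1<\alpha\le2.\end{cases}
\]

\begin{tho}\label{main}
Let $\alpha\in[0,2]$, $b\in\cB^\alpha_K$ and $u_0\in E$. Then $u(T,x)$ and $u^\delta(T,x)$ have continuous densities. There is $C=C(T,\alpha,K,\sigma,\|u_0\|_E)$ such that, for all $x\in[0,1]$ and $N\ge1$,
\[
\|q^\delta_{T,x}-q_{T,x}\|_{L^\infty(\R)}+\|q^\delta_{T,x}-q_{T,x}\|_{L^1(\R)}\le C\varrho_\alpha(\delta).
\]
\end{tho}

\begin{tho}\label{sharp}
Let $\sigma=1$ and $x\in[0,1]$. In each case below there is $c>0$ such that the stated bound holds for all small $\delta$.
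\begin{enumerate}
\item Let $\alpha\in[0,1)$, $u_0=0$ and $b(z)=\varepsilon\,\mathrm{sgn}(z)|z|^\alpha$, with $\varepsilon>0$ fixed and sufficiently small. Then $q^\delta_{T,x}(0)-q_{T,x}(0)\ge c\,\delta^{(3+\alpha)/4}$.
\item Let $u_0=1$ and $b(z)=z$. Then both norms in Theorem \ref{main} are at least $c\,\delta$.
\end{enumerate}
\end{tho}

The drifts of \cite{CCHS} lie in $\cB^2_K$. Under the assumptions of that paper the order therefore rises from $1/2$ to the optimal value $1$, and the restriction on $\delta$ disappears. With no continuity of $b$ at all, the order is still $3/4$. For comparison, the Euler scheme for ordinary stochastic differential equations with bounded measurable drift is known to have order $1/2$ in total variation \cite{BJ}. We do not decide whether the logarithm at $\alpha=1$ is needed, nor whether the $L^1$ bound is optimal for $\alpha<1$.

To prove Theorem \ref{main}, we expand the weak error a fixed number of times around the linear equation. Each term is an expectation involving the values of $b$ at up to ten space-time points. The error comes from moving one of these points from time $t$ to time $\kappa(t)$. Let $L$ be its parabolic distance from the others. A Gaussian integration by parts, localized in both space and time, bounds the effect of the move by $\delta L^{(\alpha-4)/2}$. On the other hand, the configurations with $L\le\ell$ have total weight $O(\ell^{3/2})$. Summing over $L\ge\sqrt\delta$ gives the result for $\alpha\le1$. For $\alpha>1$, three further cancellations remove the logarithm.

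Several ingredients come from earlier work. Passing from weak errors that are uniform in the test function to densities is the approach of \cite{BT,CCHS}. Our expansion is a truncated parametrix series, as used for Euler schemes in \cite{KM}. Removing derivatives from an irregular drift in iterated Gaussian integrals is in the spirit of \cite{Da}, and testing against bump functions is a standard way to prove local nondeterminism \cite{Pi}. That spatial averaging should be combined with cancellation in time is the central observation of \cite{DGK}, where it is implemented by stochastic sewing.

Section \ref{S2} collects facts on the Green function and on Gaussian integration by parts. Section \ref{S3} contains the a priori estimates and the error decomposition. The weak error is estimated in Section \ref{S4}, and the two theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

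After dividing $u$ by $\sigma$ we may assume that $\sigma=1$. Unless stated otherwise, the constants $C,c>0$ depend only on $T,\alpha,K$ and $\|u_0\|_E$. Let $\cO=[0,T]\times[0,1]$, with the parabolic distance
\[
|(s,y)-(s',y')|=\max\{|s-s'|^{1/2},|y-y'|\}.
\]
A ball of radius $\ell$ has area at most $4\ell^3$. We write $\|\cdot\|_\infty$ for the supremum norm on $\cO$, $X_s=X(s,\cdot)$, and $(\mathscr F_s)$ for the filtration of the noise. Test functions are measured by
\[
\|f\|_*=\sup_{j\in\mathbb Z}\int_j^{j+1}|f(z)|\ud z\le\min\{\|f\|_{L^1},\|f\|_{L^\infty}\}.
\]
Let $g_\ell$ be the centered Gaussian density of variance $\ell$, and let $b_\ell=b*g_\ell$. For $b\in\cB_K^\alpha$ and $0<\ell\le C$,
\begin{equation}\label{moll}
\begin{aligned}
|b-b_\ell|&\le C\ell^{\alpha/2},& |b_\ell'|&\le C\ell^{(\alpha-1)/2}&&\text{if }\alpha\le1,\\
|b'-b'_\ell|&\le C\ell^{(\alpha-1)/2},& |b_\ell'''|&\le C\ell^{(\alpha-3)/2}&&\text{if }\alpha>1.
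\end{aligned}
\end{equation}

\subsection{Green function}
The Neumann heat kernel is
\[
G_a(z,y)=\frac1{\sqrt{4\pi a}}\sum_{j\in\mathbb Z}\Big(e^{-(z-y-2j)^2/4a}+e^{-(z+y-2j)^2/4a}\Big).
\]
It is symmetric, has integral one in each variable, and defines a semigroup, also denoted by $G_a$. The series shows that $G_a(z,y)\ge(4\pi a)^{-1/2}e^{-|z-y|^2/4a}$ and that, for $0<a\le2T$,
\begin{equation}\label{G}
|\partial_a^i\partial_z^jG_a(z,y)|\le C_{ij}\,a^{-(1+2i+j)/2}e^{-|z-y|^2/8a}\le C'_{ij}\,(\sqrt a+|z-y|)^{-1-2i-j}.
\end{equation}
For $p=(s,y)$ set $G^p(s',z)=G_{s'-s}(z,y)\mathbf 1_{\{s'>s\}}$. For $h\in L^2(\cO)$ set $\cG h=\int_\cO G^p\,h(p)\ud p$.

For $\theta\in[0,T)$ let
\[
O^\theta(s,z)=\int_\theta^s\!\int_0^1G_{s-a}(z,y)\,W(\mathrm da,\mathrm dy),
\]
with $O^\theta=0$ up to time $\theta$. For $s,r\ge\theta$,
\begin{equation}\label{cov}
\E[O^\theta(s,z)O^\theta(r,y)]=\frac12\int_{|s-r|}^{s+r-2\theta}G_a(z,y)\ud a .
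\end{equation}
Hence $\operatorname{Var}O^\theta(s,z)\asymp(s-\theta)^{1/2}$ and $\E|O^\theta(p)-O^\theta(p')|^2\le C|p-p'|$. Moreover $\|O^\theta\|_\infty$ has Gaussian tails, uniformly in $\theta$; see \cite{Wa}. For $p=(r,y)$ with $r>\theta$, the derivative of \eqref{cov} in $r$ is
\[
\dot R_p(s,z)=\tfrac12\big(G_{s+r-2\theta}(z,y)+\mathrm{sgn}(s-r)\,G_{|s-r|}(z,y)\big),\qquad s\ge\theta .
\]
This function vanishes at $s=\theta$, and we extend it by zero to $s<\theta$. On $\{s\ge\theta\}$ it is smooth away from $p$, it satisfies the Neumann condition, and by \eqref{G}
\begin{equation}\label{Rdot}
|\partial_s^i\partial_z^j\dot R_p(s,z)|\le C_{ij}|(s,z)-p|^{-1-2i-j}.
\end{equation}

With $V(s,\cdot)=G_su_0+O^0(s,\cdot)$, the mild forms of \eqref{SHE} and \eqref{AEE} are
\[
u=V+\cG\, b(u),\qquad u^\delta=V+\cG\, b(u^\delta\circ\kappa).
\]
Since $b$ has linear growth, Gronwall's lemma gives
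\begin{equation}\label{mom}
\|u\|_\infty+\|u^\delta\|_\infty\le C(1+\|O^0\|_\infty).
\end{equation}
For non-Lipschitz $b$, we understand $u$ as the weak solution. It exists and is unique in law by Girsanov's theorem, since Novikov's condition holds on short time intervals. Its law is that of $V$ under the measure
\begin{equation}\label{gir}
\exp\Big(\int_\cO\beta\ud W-\frac12\int_\cO\beta^2\ud p\Big)\,\mathbb P,\qquad\beta=b(V).
\end{equation}
The law of $u^\delta$ is obtained in the same way with $\beta=b(V\circ\kappa)$.

\subsection{Localized integration by parts}
Fix $\theta\in[0,T)$. We say that a function $\phi$ has \emph{cost} at most $c$ on a set $\cS\subset\cO$ if $\phi=\cG h$ on $\cS$ for some $h$ that vanishes before time $\theta$ and satisfies $\|h\|_{L^2(\cO)}\le c$. Costs are subadditive.

For $p\in\cO$ and $0<\ell\le C$, choose a smooth $\chi_{p,\ell}:\cO\to[0,1]$ with the following properties. It equals $1$ within distance $\ell/2$ of $p$, it vanishes at distance at least $\ell$, it satisfies the Neumann condition, and $|\partial_s^i\partial_z^j\chi_{p,\ell}|\le C_{ij}\ell^{-2i-j}$. One may take a product of a cutoff in time and a mollification of the even $2$-periodic extension of an indicator in space.

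\begin{lem}\label{cost}
Let $p=(r,y)$ with $r\ge\theta$.
\begin{enumerate}
\item If $r<r+\tau\le T$ and $\cS$ has no point with time in $(r,r+\tau)$, then $G^p$ has cost at most $C\tau^{-3/4}$ on $\cS$.
\item If $\ell^2\le r-\theta$, then $\chi_{p,\ell}$ has cost at most $C\ell^{-1/2}$ on $\cO$.
\item If $r>\theta$, then $(1-\chi_{p,\ell})\dot R_p$ has cost at most $C\ell^{-3/2}$ on $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $h=\tau^{-1}\mathbf 1_{(r,r+\tau)}G^p$. Then $\cG h=G^p$ outside that time interval, and
\[
\|h\|^2_{L^2}=\tau^{-2}\int_0^\tau G_{2a}(y,y)\ud a\le C\tau^{-3/2}.
\]
In (2) and (3), the function $\phi$ in question vanishes up to time $\theta$, is smooth afterwards, and satisfies the Neumann condition. So $\phi=\cG h$ with $h=(\partial_s-\partial_{zz})\phi$. In (2), $|h|\le C\ell^{-2}$ and $h$ is supported in a ball of radius $\ell$. In (3), \eqref{Rdot} gives $|h|\le C|\cdot-p|^{-3}\mathbf 1_{\{|\cdot-p|\ge\ell/2\}}$. Integrating $h^2$ yields both bounds.
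\end{proof}

Call a functional on $\mathcal C(\cO)$ \emph{smooth} if it has Fr\'echet derivatives of all orders, each of polynomial growth. Write $\partial_\phi$ for the derivative in the direction $\phi$. If the functional depends only on the restriction to a closed set $\cS$, then $\phi$ need only be defined and continuous on $\cS$.

\begin{lem}\label{IBP}
Let $X=m+O^\theta$ with $m\in\mathcal C(\cO)$ deterministic, and let $M=1+\|m\|_\infty$. Let $\Phi$ be smooth and depend only on the restriction to $\cS$. Let $\phi_1,\dots,\phi_l$ have costs at most $c_1,\dots,c_l$ on $\cS$. Suppose that
\[
|\Phi(X)|\le A(1+\|X\|_\infty)^j(1+|Y|)\,F,
\]
where $Y$ is a Wiener integral of variance at most one. If $F=1$, then
\[
|\E\,\partial_{\phi_1}\cdots\partial_{\phi_l}\Phi(X)|\le C_{j,l}\,AM^jc_1\cdots c_l .
\]
If $F=|f(X(T,x))|$, the same bound holds with the extra factor $(T-\theta)^{-1/4}\|f\|_*$.
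\end{lem}

\begin{proof}
Let $\phi_i=\cG h_i$ on $\cS$. The Cameron--Martin formula reads
\[
\E\,\Phi(X+\cG h)=\E\big[\Phi(X)e^{W(h)-\|h\|^2/2}\big].
\]
Take $h=\sum\epsilon_ih_i$ and differentiate once in each $\epsilon_i$ at zero. The expectation to be estimated becomes $\E[\Phi(X)I]$. Here $I$ is a finite signed sum of products of the $W(h_i)$ and $\langle h_i,h_{i'}\rangle$, and each index occurs exactly once in each product. H\"older's inequality settles the case $F=1$.

In the second case write $O^\theta(T,x)=\sqrt\varsigma\,\zeta$, with $\zeta$ standard normal and $\varsigma\asymp(T-\theta)^{1/2}$. Every Wiener integral $Y'$ equals $\E[Y'\zeta]\zeta$ plus a variable independent of $\zeta$. So its conditional $L^q$ norms given $\zeta$ are at most $C_q\|Y'\|_{L^2}(1+|\zeta|)$. The same decomposition of the field $O^\theta$ bounds the conditional $L^q$ norms of $\|O^\theta\|_\infty$ by $C_q(1+|\zeta|)$. Now apply H\"older's inequality conditionally on $\zeta$, and use
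\[
\E\big[|f(m(T,x)+\sqrt\varsigma\,\zeta)|(1+|\zeta|)^{j+l+1}\big]\le C_{j,l}\,\varsigma^{-1/2}\|f\|_*.\qedhere
\]
\end{proof}

We also need Price's formula \cite{Pr}. If $\xi_r$ is a Gaussian vector whose mean $\mathsf m$ and covariance $\Gamma$ are $\mathcal C^1$ in $r$, and $\psi$ is smooth, then
\[
\frac{\mathrm d}{\mathrm dr}\E\psi(\xi_r)=\sum_i\dot{\mathsf m}_i\E\partial_i\psi(\xi_r)+\frac12\sum_{i,j}\dot\Gamma_{ij}\E\partial_i\partial_j\psi(\xi_r).
\]
Let $X=m+O^\theta$ and $p_r=(r,y)$, where $r>\theta$ and $m(p_r)$ is $\mathcal C^1$ in $r$. Let $\psi(a,X)$ be smooth and depend on $X$ only through finitely many points and at most one time slice, all at positive distance from $p_r$. Then
\begin{equation}\label{price}
\frac{\mathrm d}{\mathrm dr}\E\,\psi(X(p_r),X)=\E\Big[\partial_rm(p_r)\,\partial_a\psi+\tfrac12G_{2(r-\theta)}(y,y)\,\partial_a^2\psi+\partial_{\dot R_{p_r}}\partial_a\psi\Big].
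\end{equation}
If a slice is present, replace it by its piecewise linear interpolation and pass to the limit in the integrated identity.

\section{Technical estimates}\label{S3}

Fix $x\in[0,1]$ and $f\in\mathcal C_c^\infty(\R)$, and put $\cE(f)=\E f(u^\delta(T,x))-\E f(u(T,x))$. Theorem \ref{main} will follow from the next statement, which is proved in Section \ref{S4}.

\begin{tho}\label{weak}
Let $b\in\cB^\alpha_K$ be infinitely differentiable with bounded derivatives. Then
\[
|\cE(f)|\le C\varrho_\alpha(\delta)\|f\|_* ,
\]
where $C$ depends only on $T,\alpha,K$ and $\|u_0\|_E$.
\end{tho}

\subsection{Regularity of densities and derivatives}
Let $\beta$ be an adapted field with bounded paths. The field $X^s=V+\cG(\mathbf 1_{[0,s]}\beta)$ has drift $\beta$ until time $s$ and no drift afterwards. If $\Psi$ is smooth and depends on finitely many time slices, the chain rule gives, path by path,
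\begin{equation}\label{past}
\Psi(X^t)=\Psi(V)+\int_0^t\!\int_0^1\beta(s,y)\,\partial_{G^{(s,y)}}\Psi(X^s)\ud y\ud s .
\end{equation}
Let $u^{s,v}$ be the solution of \eqref{SHE} started from $v\in E$ at time $s$, and let $V^{s,v}$ be the corresponding solution for $b=0$. Set
\[
U(s,v)=\E f(u^{s,v}(T,x)),\qquad \langle v\rangle=1+\|v\|_E.
\]

\begin{lem}\label{dens}
For $b\in\cB^\alpha_K$, the variables $u(T,x)$ and $u^\delta(T,x)$ have continuous densities, and $|U(s,v)|\le C\|f\|_*(T-s)^{-1/4}\langle v\rangle$.
\end{lem}

\begin{proof}
Use \eqref{past} with $t=T$, $\Psi(X)=f(X(T,x))$, and $\beta=b(u)$ or $\beta=b(u^\delta\circ\kappa)$. Given $\mathscr F_s$, the variable $X^s(T,x)$ is Gaussian with some mean $m_s$ and with variance $\varsigma_s\asymp(T-s)^{1/2}$. Hence the density is
\[
g_{\varsigma_0}(z-m_0)-\int_\cO G_{T-s}(x,y)\,\E\big[\beta(s,y)\,g'_{\varsigma_s}(z-m_s)\big]\ud y\ud s .
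\]
As $|g'_{\varsigma_s}|\le C(T-s)^{-1/2}$, this function is continuous. For the last assertion, start at time $s$ from $v$ and use \eqref{mom} together with the bounds $|f|*g_\varsigma\le C\varsigma^{-1/2}\|f\|_*$ and $|f|*|g'_\varsigma|\le C\varsigma^{-1}\|f\|_*$.
\end{proof}

From here to the end of Section \ref{S4}, $b$ is as in Theorem \ref{weak}. Then $U(s,\cdot)$ is smooth, and
\[
DU(s,v)h=\int_0^1Z(s,v;y)h(y)\ud y,\qquad Z(s,v;y)=\E\big[f'(u^{s,v}(T,x))J(s,y)\big].
\]
Here $J(s,y)$ is the fundamental solution of $\partial_t-\partial_{xx}-b'(u^{s,v})$ from $(s,y)$ to $(T,x)$. By Gronwall's lemma, $Z$ and each of its derivatives in $v$ are bounded by a multiple of $G_{T-s}(x,y)$. These multiples depend on derivatives of $b$ and $f$, and we use them only to justify identities.

Suppose that $X$ is driven by the same noise and has an adapted drift $\beta$. In the two cases below, namely $\beta=0$ and $\beta=b(u^\delta\circ\kappa)$, we have
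\begin{equation}\label{AG}
\E U(s_2,X_{s_2})-\E U(s_1,X_{s_1})=\int_{s_1}^{s_2}\E\,DU(s,X_s)\big[\beta_s-b(X_s)\big]\ud s .
\end{equation}
This is the nonlinear variation of constants formula. Indeed, since the noise is additive, $s\mapsto u^{s,X_s}(T,x)$ is pathwise absolutely continuous, with derivative $\int_0^1J(s,y)(\beta-b(X))(s,y)\ud y$. Composing with $f$ and conditioning on $\mathscr F_s$ gives \eqref{AG}. With $H(s,v)=DU(s,v)[b(v)]$, the two cases read
\begin{gather}
U(s,v)=\E U(s+\tau,V^{s,v}_{s+\tau})+\int_s^{s+\tau}\E H(a,V_a^{s,v})\ud a,\label{duh}\\
\cE(f)=\int_\cO\E\Big[\big(b(u^\delta(\kappa(t),y))-b(u^\delta(t,y))\big)Z(t,u^\delta_t;y)\Big]\ud y\ud t .\label{err}
\end{gather}

\begin{lem}\label{grad}
We have $\|Z(s,v;\cdot)\|_{L^1}\le C\|f\|_*(T-s)^{-3/4}\langle v\rangle^2$. Consequently,
\[
|H(s,v)|\le C\|f\|_*(T-s)^{-3/4}\langle v\rangle^3.
\]
\end{lem}

\begin{proof}
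The quantity $\mathcal N=\sup_{s,v}(T-s)^{3/4}\langle v\rangle^{-2}\|DU(s,v)\|_{E^*}$ is finite. Changing $v$ by $h$ changes $V^{s,v}_{s+a}$ by $G_ah$. The same change results from shifting the noise by $a^{-1}\mathbf 1_{(s,s+a)}G_{\cdot-s}h$, whose $L^2$ norm is at most $a^{-1/2}\|h\|_E$. Differentiate \eqref{duh} in $v$ for fixed $\tau\le(T-s)/2$. The Cameron--Martin formula and Lemma \ref{dens} give
\[
\|DU(s,v)\|_{E^*}\le C\tau^{-1/2}\|f\|_*(T-s)^{-1/4}\langle v\rangle+C\tau^{1/2}\mathcal N(T-s)^{-3/4}\langle v\rangle^3 .
\]
Now take $\tau=c_0(T-s)\langle v\rangle^{-2}$. Then $\mathcal N\le Cc_0^{-1/2}\|f\|_*+Cc_0^{1/2}\mathcal N$, and we conclude by choosing $c_0$ small.
\end{proof}

\subsection{Error decomposition}
From now on, $X^\theta$ is the field of \eqref{past} with $\beta=b(u^\delta\circ\kappa)$. It agrees with $u^\delta$ up to time $\theta$, and $X^0=V$.

Let $1\le k\le7$ and $k\le n\le k+3$. Consider points $p_i=(s_i,y_i)$ with $0<s_1<\dots<s_n<S$, and write $s_0=0$, $s_{n+1}=S$. The $k$-th point is distinguished and denoted by $p=(t,y)$. Set
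\[
\theta=0\ \text{ if }k\le6,\qquad\theta=s_1\ \text{ if }k=7 .
\]
There are two types of terminal functional $\Lambda$, each with a set $\Sigma$ and a weight $\omega$.
\begin{itemize}
\item Type I: $S=T$, $\Lambda(X)=f(X(T,x))$, $\Sigma=\{(T,x)\}$ and $\omega=(T-\theta)^{-1/4}$.
\item Type II, used only when $n=k+3$: $S<T$ is a further integration variable, $\Lambda(X)=H(S,X_S)$, $\Sigma=\{S\}\times[0,1]$ and $\omega=(T-S)^{-3/4}$.
\end{itemize}
Let $\hat p_i=(\kappa(s_i),y_i)$ for $i<k$ and $\hat p_i=p_i$ for $i>k$. Put
\[
\Pi(X)=\prod_{i\ne k}b(X(\hat p_i)),\qquad\cD_i=\partial_{G^{p_i}},\qquad\cD=\cD_1\cdots\cD_n .
\]
For $r\in[\kappa(t),t]$ write $p_r=(r,y)$ and define
\[
Q(r)=\E\Big[\cD\big\{b(X(p_r))\,\Pi(X)\Lambda(X)\big\}\Big|_{X=X^\theta}\Big].
\]
We write $\mathrm d\mathbf p$ for integration over $p_1,\dots,p_n$, and also over $S$ in type II.

\begin{pro}\label{exp}
The error $\cE(f)$ is the sum, over the finitely many choices of $k$, $n$ and the type, of the integrals
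\begin{equation}\label{term}
\int\big(Q(\kappa(t))-Q(t)\big)\ud\mathbf p .
\end{equation}
\end{pro}

\begin{proof}
Taking $s+\tau=T$ in \eqref{duh} and differentiating in $v$, we find
\begin{equation}\label{future}
Z(t,v;y)=\E\,\partial_{G^p}f(V^{t,v}(T,x))+\int_t^T\E\,\partial_{G^p}H(S,V_S^{t,v})\ud S .
\end{equation}
Since $H(s,v)=\int_0^1b(v(y'))Z(s,v;y')\ud y'$, we may insert \eqref{future} into its own last term. We do so three times. The function $G^p$ solves the heat equation after time $t$, so shifting by it commutes with restarting the linear equation at a later time. The Markov property therefore merges the nested expectations. Also, $\cD_i$ does not act on values of $X$ at times up to $s_i$, so it can be moved to the front. Substituting into \eqref{err} gives the five terms with $k=1$, except that they are evaluated at $X^t$ instead of $V$.

Now apply \eqref{past} to the functional $\Psi$ in each of these terms. This produces $\Psi(V)$ and an integral, over an earlier point $p'=(s',y')$, of
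\[
\partial_{G^{p'}}\big\{b(X(\kappa(s'),y'))\Psi(X)\big\}\big|_{X=X^{s'}}.
\]
Apply \eqref{past} again to the new functional, and stop when six earlier points have been created. This gives the terms with $k\le6$, evaluated at $V$, and those with $k=7$, evaluated at $X^{s_1}$.

All the integrals converge absolutely. Indeed, each $\cD_i$ produces either a value of $G^{p_i}$, whose integral in $y_i$ is at most one, or a factor bounded by $C(S-s_i)^{-1/2}$. One then integrates over $p_1,p_2,\dots$ in this order.
\end{proof}

\subsection{Integrability of the weights}
Parametrize $r=\kappa(t)+\lambda(t-\kappa(t))$ with $\lambda\in[0,1]$. All functionals below depend on $X$ only at the times $\kappa(s_j)$ for $j\le k$, $r$, and $s_j$ for $k\le j\le n+1$. Let $s_i+\tau_i$ be the first of these times after $s_i$, or $s_{i+1}$ if that comes earlier. Put $w_i=\tau_i^{-3/4}$. By Lemma \ref{cost}(1), the direction in $\cD_i$ has cost at most $Cw_i$.

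For $i\ge k$ we have $\tau_i=s_{i+1}-s_i$. For $i<k$, the time $s_i+\tau_i$ is one of $s_{i+1}$, $\kappa(s_{i+1})$ and $r$. So for $i<k$ and every interval $I$, uniformly in the later variables,
\begin{equation}\label{wi}
w_i\ge(t-s_i)^{-3/4},\qquad\int_Iw_i\ud s_i\le C|I|^{1/4}.
\end{equation}
Define
\[
w=\omega\,(t-\theta)^{-1/4}w_1\cdots w_n,\qquad\mathrm d\mu=w\ud\mathbf p\ud\lambda,
\]
\[
d=\operatorname{dist}(p,\Sigma),\qquad L=\min\Big\{d,\ \sqrt{t-\theta},\ \min_{i\ne k}|p-p_i|\Big\}.
\]
Note that $w$ does not depend on the space variables. The following lemma is proved in the Appendix.

\begin{lem}\label{W}
The measure $\mu$ has total mass at most $C$, and for every $\ell>0$:
\begin{enumerate}
\item $\mu(L\le\ell)\le C\ell^{3/2}$;
\item if $n>k$, then $\mu(d\le\ell)\le C\ell^2$;
\item if $k>1$, then $\mu(t-\theta\le\ell^2)\le C\ell^2$ and $\mu(t-s_{k-1}\le\ell)\le C\ell^{1/4}$;
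\item if $n=k$, then $\mu(d\le\ell,\ t-s_{k-1}\le\ell)\le C\ell^{7/4}$.
\end{enumerate}
\end{lem}

In particular, $\int L^{-a}\ud\mu\le C_a$ for every $a<3/2$.

\section{Weak convergence analysis}\label{S4}

We normalize $\|f\|_*=1$ and fix one of the terms \eqref{term}. Given $\mathscr F_\theta$, we have $X^\theta=m+O^\theta$, where $m=u^\delta$ up to time $\theta$ and $m_s=G_{s-\theta}u^\delta_\theta$ afterwards. By \eqref{mom}, all moments of $M=1+\|m\|_\infty$ are bounded.

Every expectation below is estimated by applying Lemma \ref{IBP} conditionally on $\mathscr F_\theta$ and then averaging over $M$. In this estimate each $\cD_i$ contributes $Cw_i$. The functional $\Lambda$ contributes $C\omega$, by Lemma \ref{grad} in type II. The factor $\Pi$ contributes a constant, by the linear growth of $b$.

By \eqref{G}, $|\partial_s^i\partial_z^jm(s,z)|\le CM(s-\theta)^{-i-j/2}$ for $s>\theta$. Hence, if $p'$ and $p''$ lie within distance $\ell$ of $p$, then
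\begin{equation}\label{inc}
|m(p')-m(p'')|+|X^\theta(p')-X^\theta(p'')|\le CM\ell^{1/2}(t-\theta)^{-1/4}(1+|Y|)
\end{equation}
for a Wiener integral $Y$ of variance at most one. To check the bound on $m$, use the derivative bounds if $t-\theta\ge2\ell^2$, and $|m|\le M$ otherwise.

\subsection{Test function-independent analysis}\label{S41}
We first prove Theorem \ref{weak} for $\alpha\le1$.

\subsubsection*{The region $L\le4\sqrt\delta$}
We have $|b(z)-b(z')|\le C\delta^{\alpha/4}(1+\delta^{-1/4}|z-z'|)$. Apply Lemma \ref{IBP} to $\{b(X(\kappa(t),y))-b(X(t,y))\}\Pi\Lambda$, using \eqref{inc} with $\ell=\sqrt\delta$. This gives $|Q(\kappa(t))-Q(t)|\le C\delta^{\alpha/4}w$ for every $\lambda$. By Lemma \ref{W}(1),
\begin{equation}\label{near}
\int_{\{L\le4\sqrt\delta\}}|Q(\kappa(t))-Q(t)|\ud\mathbf p\le C\delta^{(3+\alpha)/4}.
\end{equation}

\subsubsection*{The region $L>4\sqrt\delta$}
Here the points $\hat p_i$, the set $\Sigma$ and the slice at time $\theta$ are all at distance at least $L/2$ from $p_r$. Moreover $r-\theta\ge(t-\theta)/2$ and $|p_r-p_i|\ge\frac34|p-p_i|$ for $i\neq k$. Let $\chi=\chi_{p_r,L/2}$. Then $\partial_\chi$ differentiates only the factor evaluated at $p_r$, and it has cost at most $CL^{-1/2}$.

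We can write $Q(r)=\E\,\psi_r(X^\theta(p_r),X^\theta)$, where
\[
\psi_r(a,X)=\prod_{i=1}^n\big(G^{p_i}(p_r)\partial_a+\cD_i\big)\big\{b(a)\Pi(X)\Lambda(X)\big\}.
\]
The coefficient $G^{p_i}(p_r)$ vanishes for $i\ge k$ and is smooth in $r$ for $i<k$. Let $\cD^{(i)}$ denote $\cD$ with the factor $\cD_i$ omitted, and put $\Phi(X)=b'(X(p_r))\Pi(X)\Lambda(X)$. Then \eqref{price} gives $Q'(r)=Q_1+Q_2+Q_3+Q_4$, where
\begin{align*}
Q_1&=\sum_{i<k}\partial_rG^{p_i}(p_r)\,\E\,\cD^{(i)}\Phi,&
Q_2&=\E\big[\partial_rm(p_r)\,\cD\Phi\big],\\
Q_3&=\tfrac12G_{2(r-\theta)}(y,y)\,\E\,\cD\partial_\chi\Phi,&
Q_4&=\E\,\cD\partial_{(1-\chi)\dot R_{p_r}}\Phi ,
\end{align*}
all evaluated at $X^\theta$.

To remove the derivative from $b$, we split it at scale $L$:
\[
\Phi=b_L'(X(p_r))\,\Pi\Lambda+\partial_\chi\big\{(b-b_L)(X(p_r))\,\Pi\Lambda\big\}.
\]
By \eqref{moll}, each of the two parts contributes a factor $CL^{(\alpha-1)/2}$ in Lemma \ref{IBP}. The remaining factors are as follows.
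\begin{itemize}
\item In $Q_1$, \eqref{G} and \eqref{wi} give $|\partial_rG^{p_i}(p_r)|\le C|p-p_i|^{-3}\le CL^{-3/2}w_i$.
\item In $Q_2$, $|\partial_rm(p_r)|\le CM(t-\theta)^{-1}\le CML^{-3/2}(t-\theta)^{-1/4}$.
\item In $Q_3$, the coefficient times the cost of $\chi$ is at most $C(t-\theta)^{-1/2}L^{-1/2}$, hence at most $CL^{-1}(t-\theta)^{-1/4}$.
\item In $Q_4$, the extra direction has cost at most $CL^{-3/2}$, by Lemma \ref{cost}(3).
\end{itemize}
Altogether $|Q'(r)|\le CL^{(\alpha-4)/2}w$. Since
\begin{equation}\label{FTC}
Q(t)-Q(\kappa(t))=(t-\kappa(t))\int_0^1Q'(r)\ud\lambda,
\end{equation}
a dyadic decomposition in $L$ and Lemma \ref{W}(1) give
\[
\int_{\{L>4\sqrt\delta\}}|Q(\kappa(t))-Q(t)|\ud\mathbf p\le C\delta\sum_{\substack{\ell=2^j\sqrt\delta\le2\sqrt T\\ j\ge0}}\ell^{(\alpha-1)/2}\le C\varrho_\alpha(\delta).
\]
Together with \eqref{near} and Proposition \ref{exp}, this proves Theorem \ref{weak} for $\alpha\le1$.\qed

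\subsection{Analysis with differentiable drift}
Now let $\alpha=1+\eta$ with $\eta\in(0,1]$. Then $b'$ is bounded, and \eqref{near} holds with $\delta$ on the right. The logarithm at $\alpha=1$ has three sources: the initial layer in $Q_2$, the singular kernel in $Q_1$, and the neighborhood of $(T,x)$ in $Q_4$.

\subsubsection*{The initial layer}
In the terms with $k=1$ we have $\theta=0$ and $m_s=G_su_0$. In these terms we replace $b(X(p_r))$ by $b(X(p_r))-b(m(p_r))$. By the proof of Proposition \ref{exp}, the parts removed add up to
\[
\cE_0=\int_\cO\big(\varphi_y(\kappa(t))-\varphi_y(t)\big)\bar Z(t,y)\ud y\ud t,
\]
where $\varphi_y(t)=b(m(t,y))$ and $\bar Z(t,y)=\E Z(t,V_t;y)$. We claim that $|\cE_0|\le C\delta$.

By \eqref{future}, $\bar Z=z_T+\int_t^Tz_S\ud S$. Here $z_S(t,y)=\E\,\partial_{G^{(t,y)}}\Lambda(V)$, with $\Lambda$ of type I for $S=T$ and of type II for $S<T$. Lemma \ref{IBP} gives $|z_S(t,y)|\le C\omega(S-t)^{-3/4}$. The semigroup property gives $z_S(t)=G_{t'-t}z_S(t')$ for $t<t'<S$. Choosing $t'=(t+S)/2$, we obtain $|\partial_tz_S|\le C\omega(S-t)^{-7/4}$. For $t\le T/2$ it follows that
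\begin{align*}
|\bar Z(t,y)-\bar Z(0,y)|\le{}& Ct+C\int_0^tS^{-3/4}\ud S\\
&+C\int_t^T\frac{\min\{(S-t)^{-3/4},\,t(S-t)^{-7/4}\}}{(T-S)^{3/4}}\ud S\le Ct^{1/4}.
\end{align*}
Using Lemma \ref{grad} for $t>T/2$, we get $\|\bar Z(t)-\bar Z(0)\|_{L^1}\le Ct^{1/4}(T-t)^{-3/4}$ for all $t$. Since $|\varphi_y(t)-\varphi_y(\kappa(t))|\le C\delta/t$, replacing $\bar Z(t,y)$ by $\bar Z(0,y)$ changes $\cE_0$ by at most $C\delta$.

For $j\ge1$, the oscillation of $\varphi_y'=b'(m)\partial_tm$ on $[j\delta,(j+1)\delta]$ is at most $C\delta^{-1}j^{-1-\eta}$. Hence
\[
\int_{j\delta}^{(j+1)\delta}\big(\varphi_y(t)-\varphi_y(j\delta)\big)\ud t=\frac\delta2\big(\varphi_y((j+1)\delta)-\varphi_y(j\delta)\big)+O(\delta j^{-1-\eta}).
\]
The main terms telescope, $\varphi_y$ is bounded, and the first time step contributes $O(\delta)$. As $\|\bar Z(0)\|_{L^1}\le C$, the claim follows.

By \eqref{inc}, the replacement does not affect \eqref{near}. In the region $L>4\sqrt\delta$ it changes only $Q_2$, where $b'(X(p_r))$ becomes $b'(X(p_r))-b'(m(p_r))$. In view of \eqref{FTC}, it remains to show that
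\begin{equation}\label{goal}
\Big|\int_{\{L>4\sqrt\delta\}}\frac{t-\kappa(t)}{\delta}\,Q_j\ud\mathbf p\ud\lambda\Big|\le C,\qquad j=1,2,3,4.
\end{equation}

\subsubsection*{Estimate of $Q_3$}
Section \ref{S41} gives $|Q_3|\le CL^{-1}w$, and $\int L^{-1}\ud\mu\le C$.

\subsubsection*{Estimate of $Q_2$}
If $k>1$, then $|Q_2|\le C(t-\theta)^{-3/4}w$, whose integral is bounded by Lemma \ref{W}(3). If $k=1$, then
\[
|b'(V(p_r))-b'(m(p_r))|\le K|O^0(p_r)|^\eta\le Ct^{\eta/4}(1+|Y|).
\]
Therefore $|Q_2|\le Ct^{(\eta-3)/4}w\le CL^{(\eta-3)/2}w$, and Lemma \ref{W}(1) applies.

\subsubsection*{Estimate of $Q_1$}
Fix $i<k$. Suppose first that $t-s_i\le16\delta$. Then $L>4\sqrt\delta$ forces $|y_i-y|>4\sqrt\delta$. On this set,
\[
\int|\partial_rG^{p_i}(p_r)|\ud y_i\le C\delta^{-1}\le C\delta^{-1/4}w_i .
\]
By Lemma \ref{W}(3), the contribution to \eqref{goal} is at most $C\delta^{-1/4}\mu(t-s_{k-1}\le16\delta)\le C$.

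Suppose next that $t-s_i>16\delta$. Then the condition $L>4\sqrt\delta$ does not involve $y_i$, and $\int_0^1\partial_rG^{p_i}(p_r)\ud y_i=0$. The expectation $\E\,\cD^{(i)}\Phi$ depends on $y_i$ only through the factor $b(X(\kappa(s_i),y_i))$. So, without changing the integral in $y_i$, we may replace this factor by
\[
b(X(\kappa(s_i),y_i))-b(X(\kappa(s_i),y)).
\]
By \eqref{inc}, the new factor contributes $C|p-p_i|^{1/2}(t-\theta)^{-1/4}$. Since
\[
\int_0^1|p-p_i|^{-5/2}\ud y_i\le C(t-s_i)^{-3/4}\le Cw_i,
\]
the contribution to \eqref{goal} is at most $C$ times the total mass of $\mu$.

\subsubsection*{Estimate of $Q_4$}
When the direction $(1-\chi)\dot R_{p_r}$ acts on a factor of $\Pi$, it produces $\dot R_{p_r}(\hat p_j)\,b'(X(\hat p_j))$. This is bounded by $C/L$, by \eqref{Rdot}. Such terms are at most $CL^{-1}w$ and satisfy \eqref{goal}. We may therefore change the direction at the points $\hat p_j$ by amounts of size $C/L$.

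In particular we may replace $\chi$ by $\chi_{p_r,d/2}$. Lemma \ref{cost}(3) then gives
\[
|Q_4|\le C(L^{-1}+d^{-3/2})w.
\]
This proves \eqref{goal} if $n>k$, by Lemma \ref{W}(2). If $n=k$, it handles the set $\{d\ge1/25\}$, and by Lemma \ref{W}(4) also the set $\{t-s_{k-1}\le d\}$.

There remains the case $n=k$, $d<1/25$, $t-s_{k-1}>d$. Here $L=d$, the type is I, and $\cD_k$ acts only on $f$. Let $\partial_\circ$ and $\partial_\bullet$ denote differentiation with respect to $X(p_r)$ and $X(T,x)$. Up to the terms already treated, $Q_4$ equals
\begin{equation}\label{Q4}
\dot R_{p_r}(T,x)\,G^p(T,x)\;\E\,\cD^{(k)}\partial_\bullet^2\big\{b'(X(p_r))\,\Pi\Lambda\big\}.
\end{equation}
The coefficient in front is at most $Cd^{-2}\le Cd^{-1/2}w_k$.

The cutoff $\chi_{p_r,\sqrt d/2}$ equals one at both $p_r$ and $(T,x)$. It vanishes at all $\hat p_j$ and at time $\theta$. Hence $\partial_\bullet+\partial_\circ$ has cost at most $Cd^{-1/4}$. Since $\partial_\circ=\partial_\chi$, the cost of $\partial_\bullet-\partial_\circ$ is at most $Cd^{-1/2}$. Now write
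\[
\partial_\bullet^2=(\partial_\bullet+\partial_\circ)(\partial_\bullet-\partial_\circ)+\partial_\circ^2 .
\]
The first part contributes $Cd^{-3/4}$. In the second part use $b'''=b_d'''+(b'-b_d')''$, and treat the last two derivatives as $\partial_\chi^2$. By \eqref{moll}, this part contributes $Cd^{\eta/2-1}$. So \eqref{Q4} is bounded by
\[
C\big(L^{-5/4}+L^{(\eta-3)/2}\big)w,
\]
whose integral is bounded by Lemma \ref{W}(1). This proves \eqref{goal} and completes the proof of Theorem \ref{weak}.\qed

\subsection{Analysis with small drift}
For the lower bound we isolate the part of the error that is linear in the drift.

\begin{pro}\label{small}
Let $\alpha<1$ and $b=\varepsilon\tilde b$, where $0<\varepsilon\le1$ and $\tilde b\in\cB^\alpha_K$ is infinitely differentiable with bounded derivatives. Set
\[
\cE_1(f)=\int_\cO G_{T-t}(x,y)\,\E\Big[f'(V(T,x))\big(\tilde b(V(\kappa(t),y))-\tilde b(V(t,y))\big)\Big]\ud y\ud t .
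\]
Then $|\cE(f)-\varepsilon\cE_1(f)|\le C\varepsilon^2\delta^{(3+\alpha)/4}\|f\|_*$, with $C$ independent of $\varepsilon$.
\end{pro}

\begin{proof}
The only term \eqref{term} with $n=1$ is $\varepsilon\cE_1(f)$. Every other term contains $n\ge2$ explicit factors $b$. The bounds on $M$ and $H$ are uniform in $\varepsilon$, so Section \ref{S41} bounds such a term by $C\varepsilon^n\delta^{(3+\alpha)/4}\|f\|_*$.
\end{proof}

\section{Convergence of density approximations}\label{S5}

\subsection{Convergence of densities}

\begin{proof}[Proof of Theorem \ref{main}]
The densities exist and are continuous by Lemma \ref{dens}. We approximate $b$ by functions $b^j\in\cB^\alpha_{CK}$ that are infinitely differentiable with bounded derivatives.

If $\alpha>0$, take $b^j=b*g_{1/j}$, which converges to $b$ everywhere. If $\alpha=0$, let $\nu$ be the sum of Lebesgue measure on $\R$ and the image under $u_0$ of Lebesgue measure on $[0,1]$. The function $b-b*g_1$ is bounded by $CK$. By Lusin's theorem it is the $\nu$-almost everywhere limit of functions in $\mathcal C_c^\infty(\R)$ with the same bound. Adding $b*g_1$ to these functions gives $b^j$.

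The variable $V(s,y)$ has a density for $s>0$, and $V(0,\cdot)=u_0$. By dominated convergence,
\[
b^j(V)\to b(V),\qquad b^j(V\circ\kappa)\to b(V\circ\kappa)\qquad\text{in }L^2(\Omega\times\cO).
\]
The exponentials in \eqref{gir} therefore converge in probability, and hence in $L^1(\Omega)$ by Scheff\'e's lemma. So, for fixed $f$ and $\delta$, the errors $\cE(f)$ associated with $b^j$ converge to the one associated with $b$. Theorem \ref{weak} now gives
\[
\Big|\int_\R f\,(q^\delta_{T,x}-q_{T,x})\ud z\Big|\le C\varrho_\alpha(\delta)\min\{\|f\|_{L^1},\|f\|_{L^\infty}\},\qquad f\in\mathcal C_c^\infty(\R).
\]
Both estimates follow by duality.
\end{proof}

The same approximation shows that Proposition \ref{small} holds for every $\tilde b\in\cB^\alpha_K$ with $\alpha<1$.

\subsection{Optimality of the orders}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $\tilde b(z)=\mathrm{sgn}(z)|z|^\alpha$, which lies in $\cB_2^\alpha$. Here $V=O^0$. For $0<r<T$ put
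\[
\varsigma=\operatorname{Var}V(T,x),\qquad R(r,y)=\E[V(r,y)V(T,x)],\qquad\gamma(r,y)=\operatorname{Var}V(r,y)-R^2/\varsigma .
\]
Thus $\gamma$ is the conditional variance of $V(r,y)$ given $V(T,x)$. It is at most the variance of $V(r,y)-V(T,x)$. It also equals $\varsigma^{-1}\operatorname{Var}V(r,y)\operatorname{Var}(V(T,x)\,|\,V(r,y))$, and the last factor is at least $\operatorname{Var}O^r(T,x)$. Hence
\begin{equation}\label{gam}
c\sqrt{r(T-r)}\le\gamma(r,y)\le C|(r,y)-(T,x)|.
\end{equation}
By \eqref{cov}, $0<R\le Cr$ and $\partial_rR\ge\frac12G_{T-r}(x,y)$. Also $R\ge c$ for $r\ge T/2$.

Conditioning on $V(T,x)$ and integrating by parts, we find $\cE_1(f)=\int_\R f(z)e(z)\ud z$, where
\[
e(z)=\int_\cO G_{T-t}(x,y)\big(\pi(t,y;z)-\pi(\kappa(t),y;z)\big)\ud y\ud t,\qquad
\pi(r,y;z)=\partial_z\big[g_\varsigma(z)\,\tilde b_\gamma(Rz/\varsigma)\big],
\]
and $\pi(0,y;z)=0$. By \eqref{moll} and \eqref{gam}, $|\pi|\le C(r(T-r))^{-1/4}$, so $e$ is continuous. Proposition \ref{small} and duality then give
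\begin{equation}\label{lin}
|q^\delta_{T,x}(0)-q_{T,x}(0)-\varepsilon e(0)|\le C\varepsilon^2\delta^{(3+\alpha)/4}.
\end{equation}

We have $g_\varsigma'(0)=0$ and $\tilde b'_\gamma(0)=\gamma^{(\alpha-1)/2}\E|\zeta|^{1+\alpha}$, with $\zeta$ standard normal. So $\pi(r,y;0)=c_1h(r,y)$, where $c_1\asymp1$ and $h=R\gamma^{(\alpha-1)/2}$. Note that $h\to0$ as $r\to0$. Therefore
\[
e(0)=c_1\int_\cO G_{T-t}(x,y)\int_{\kappa(t)}^t\partial_rh(r,y)\ud r\ud y\ud t .
\]
Since $\partial_r\gamma=G_{2r}(y,y)-2R\,\partial_rR/\varsigma$, we obtain
\begin{align*}
\partial_rh&=\partial_rR\,\gamma^{(\alpha-1)/2}+\frac{1-\alpha}2R\gamma^{(\alpha-3)/2}\Big(\frac{2R\,\partial_rR}{\varsigma}-G_{2r}(y,y)\Big)\\
&\ge cR^2\,G_{T-r}(x,y)\,\gamma^{(\alpha-3)/2}-Cr^{(\alpha-1)/4}(T-r)^{(\alpha-3)/4}.
\end{align*}
The subtracted function is integrable on $(0,T)$ and does not depend on $y$, so it contributes at most $C\delta$ to $e(0)$.

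In the positive part we keep only the set where $T-2\delta<r<t<T-\delta$ and $|y-x|\le\sqrt\delta$. This set has measure at least $c\delta^{5/2}$. On it, both heat kernels are at least $c\delta^{-1/2}$, and $R\ge c$ and $\gamma\le C\sqrt\delta$. Thus
\[
e(0)\ge c\,\delta^{5/2}\delta^{-1}\delta^{(\alpha-3)/4}-C\delta=c\,\delta^{(3+\alpha)/4}-C\delta .
\]
The assertion follows from \eqref{lin} on choosing first $\varepsilon$ and then $\delta$ small.

(2) Both variables are Gaussian. The mean of $u(T,x)$ is $e^T$, and its variance does not depend on $\delta$. The mean of $u^\delta(T,x)$ is $\bar m=(1+\delta)^N$, and $e^T-\bar m\asymp\delta$. Hence, for $z\in[1,2]$ and small $\delta$,
\[
q_{T,x}(\bar m+z)-q_{T,x}(\bar m-z)\ge c\delta,\qquad q^\delta_{T,x}(\bar m+z)-q^\delta_{T,x}(\bar m-z)=0 .
\]
This gives the lower bound in both norms.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{W}}
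Fix $\lambda$. Put $\omega'=1$ in type I and $\omega'=(T-S)^{-3/4}$ in type II. Since $w$ does not depend on the space variables, a constraint $|y_j-y|\le\ell$ or $|x-y|\le\ell$ gives a factor of at most $2\ell$. We integrate the time variables in increasing order.

\emph{Times before $t$.} By \eqref{wi}, a variable $s_i$ with $i<k$ that is confined to an interval of length $\rho$ gives a factor $C\rho^{1/4}$. If $\theta=0$, then $\omega(t-\theta)^{-1/4}\le Ct^{-1/4}\omega'$.

If $\theta=s_1$, then $\omega(t-\theta)^{-1/4}\le C(t-s_1)^{-1/2}\omega'$. In this case we split dyadically according to $t-s_1\in(\rho/2,\rho]$. All six early times then lie in an interval of length $\rho$, and any five of them give $\rho^{5/4}$. So the dyadic sum converges even when one of these times is used for another constraint.

In both cases, the integral of $w$ over $s_1,\dots,s_{k-1}$ is at most
\[
Ct^{-1/4}\omega'\,w_k\cdots w_n .
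\]
A constraint $t-s_j\le\rho'$ with $1\le j<k$ improves this by a factor $C(\rho')^{1/4}$. If $\theta=s_1$, the constraint $t-\theta\le\ell^2$ improves it by a factor $C\ell^2$, because $\rho^{6/4}\rho^{-1/2}=\rho$.

\emph{The remaining times.} For all $\ell>0$ and $s'\in(0,T]$,
\begin{gather*}
\int_0^{s'}s^{-1/4}(s'-s)^{-3/4}\mathbf 1_{\{s'-s\le\ell^2\}}\ud s\le C\ell^{1/2}(s')^{-1/4},\\
\int_0^{s'}s^{-1/4}(s'-s)^{-3/4}\mathbf 1_{\{s\le\ell^2\}}\ud s\le C\ell^{3/2}(s')^{-3/4}.
\end{gather*}
Both are seen by treating $s'\ge2\ell^2$ and $s'<2\ell^2$ separately. Without a constraint, integration against $(s'-s)^{-3/4}$ reproduces either of the weights $s^{-1/4}$ and $s^{-3/4}$ up to a constant. Both weights are integrable against $(T-S)^{-3/4}$. Hence the total mass of $\mu$ is bounded. Moreover, each constraint $s_{i+1}-s_i\le\ell^2$ with $i\ge k$ gives a factor $C\ell^{1/2}$, and the constraint $t\le\ell^2$ gives $C\ell^{3/2}$.

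\emph{Conclusion.} The event $|p-p_j|\le\ell$ contains one space constraint and one time constraint, so it has mass at most $C\ell^{3/2}$. The event $d\le\ell$ has mass at most $C\ell^{1+(n-k+1)/2}$ in type I. In type II it constrains four gaps, so its mass is at most $C\ell^2$. The event $t-\theta\le\ell^2$ has mass at most $C\ell^{3/2}$ if $k=1$. Its mass is at most $C\ell^2$ if $k>1$; when $\theta=0$, the extra factor $\ell^{1/2}$ comes from $t-s_1\le\ell^2$. For $k>1$, the constraint $t-s_{k-1}\le\ell$ gives $C\ell^{1/4}$. This proves (1), (2) and (3).

For (4) with $k>1$, the factors $\ell^{1/4}$ and $\ell^{3/2}$ come from different variables, so they multiply. For $k=1$, the event is empty when $\ell$ is small.\qed

\end{document}
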